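\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\Ht}{\widehat H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Res}{Res}
\title{Floquet Replica Invariants at Every Amplitude and Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines the topological phases of the $(2n+1)$-replica models of irradiated graphene for every $n$, every drive amplitude and every elliptic polarization. Earlier results require the polarization to be circular, or nearly circular with a small amplitude. We show that as the amplitude increases, the gap at zero energy closes at exactly $n^2-1$ conical points. All of them lie on the major axis of the polarization ellipse and all carry the same charge. The bulk-difference invariant therefore increases monotonically from $1-2n(n+1)$ to $-(2n+1)$. It keeps the first value as long as the semi-major axis of the rescaled drive is less than $\sqrt2$, a bound that is uniform in $n$ and in the polarization, and optimal. The interface conductivity between any two gapped phases follows.
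\end{abstract}
\maketitle

\section{Introduction}

A sheet of graphene driven by a laser is a basic example of a Floquet topological insulator. Near a Dirac point, and in units where the driving frequency is $1$, it is described by
\begin{equation}\label{eq:Htau}
H(\tau)=D\cdot\sigma+\eps\big(B_me^{i\tau}+B_m^*e^{-i\tau}\big),\qquad B_m=\tfrac12(\sigma_1+im\sigma_2),
\end{equation}
where $D=-i\nabla$ on $\Rm^2$ and $\sigma_{1,2,3}$ are the Pauli matrices. The vector potential $\eps(\cos\tau,-m\sin\tau)$ traces an ellipse with semi-axes $\eps$ and $|m|\eps$. The polarization is circular when $m=\pm1$ and linear when $m=0$. Keeping the temporal Fourier modes $|k|\le n$ gives the $(2n+1)$-replica model, whose symbol at wavenumber $\xi\in\Rm^2$ is the matrix $\Ht_n=\Ht_n(\xi;\eps,m)$ defined by
\begin{equation}\label{eq:Hn}
(\Ht_n\psi)_k=(k+\xi\cdot\sigma)\psi_k+\eps\big(B_m\psi_{k-1}+B_m^*\psi_{k+1}\big),\qquad |k|\le n,
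\end{equation}
with $\psi_k\in\Cm^2$ and $\psi_{\pm(n+1)}=0$. We call the model \emph{gapped} if $\Ht_n(\xi)$ is invertible for all $\xi$. Its negative spectral projection $\Pi(\xi)$ then defines
\begin{equation}\label{eq:W}
W_n(\eps,m)=\frac1{2\pi i}\int_{\Rm^2}\tr\Pi[\partial_1\Pi,\partial_2\Pi]\,d\xi,\qquad W_n^d=W_n(\eps,-m)-W_n(\eps,m)\quad(m>0).
\end{equation}
The integer $W_n^d$ is a bulk-difference invariant in the sense of \cite{Bal}. It gives the quantized current along an interface across which the helicity of the light is reversed.

Building on the hierarchy of Floquet gaps found in \cite{PFU}, Bal and Massatt \cite{BM} proved that the model is gapped, with
\begin{equation}\label{eq:BM}
W_n^d=1-2n(n+1),
\end{equation}
when $m$ is close enough to $1$ and $\eps$ is small enough, both depending on $n$. Frazier and Bal \cite{FB} treated all $\eps$ for $m=\pm1$, in which case \eqref{eq:Hn} also models gated rhombohedral graphene. Li \cite{Li} extended their classification to layer-dependent potentials and couplings. These two works use the fact that for $m=\pm1$ the symbol is rotationally covariant and reduces to a scalar Jacobi matrix, so that the gap can only close at $\xi=0$. Both properties are lost for elliptic polarization. Numerical work on lattice models \cite{SS} shows that ellipticity can by itself induce phase transitions.

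\medskip

Our objective is to remove the restrictions on $m$ and $\eps$ together. By symmetry it is enough to take $0<m<1$. We prove in Theorem \ref{thm:main} that $\det\Ht_n$ vanishes at exactly $n^2-1$ points $(\xi^{(j)},\eps_j)\in\Rm^2\times(0,\infty)$, that $\xi^{(j)}_2=0$ and $\eps_j>\sqrt2$ at each of them, and that at all other amplitudes
\[
W_n^d=1-2n(n+1)+2\,\#\{j:\eps_j<\eps\}.
\]
In particular \eqref{eq:BM} holds for all $n\ge1$ and all $m>0$ whenever $0<\eps\max(1,m)<\sqrt2$.

Section \ref{sec:gap} locates the gap closings. We show that they correspond to polynomial solutions of a scalar second-order differential equation whose source is a Chebyshev polynomial, and we analyze that equation by multiplier identities of Rellich--Pohozaev type. Equations with such a source arise in the tau and collocation methods of numerical analysis; see \cite{GL,CW} for their spectral theory in the constant-coefficient case.

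Section \ref{sec:top} counts the gap closings. An upper bound comes from the number of eigenvalues of a rectangular matrix pencil, as in Heine--Stieltjes theory \cite{BSS}. A lower bound comes from the total change of the invariant, which we obtain by deforming to the circular case of \cite{FB}. The two bounds agree. The bulk-interface correspondence of \cite{Bal,QB} then gives the conductivities.

\section{Gap closings}\label{sec:gap}

Fix $n\ge1$. For given $m$, we call $(\xi,\eps)\in\Rm^2\times(0,\infty)$ a \emph{crossing} if $\det\Ht_n(\xi;\eps,m)=0$. The following symmetries are read off from \eqref{eq:Hn}.
\begin{itemize}
\item[(S1)] The antiunitary map $(\psi_k)\mapsto(\sigma_2\overline{\psi_{-k}})$ anticommutes with $\Ht_n(\xi)$, so the spectrum is symmetric about $0$.
\item[(S2)] Complex conjugation of $\Ht_n$ replaces $\xi_2$ by $-\xi_2$.
\item[(S3)] Conjugation by $\sigma_1$ in each replica replaces $(\xi_2,m)$ by $(-\xi_2,-m)$.
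\item[(S4)] For $m>0$, conjugation by $i^ke^{-i\pi\sigma_3/4}$ in replica $k$ replaces $(\xi_1,\xi_2;\eps,m)$ by $(-\xi_2,\xi_1;m\eps,1/m)$.
\end{itemize}
Throughout this section $0<m<1$.

\subsection{Reduction to a scalar equation}
Set
\[
a=\frac{\eps(1-m)}2,\quad b=\frac{\eps(1+m)}2,\quad \alpha=\eps^2,\quad\beta=m^2\eps^2,\quad \ell=2\delta=\alpha-\beta=4ab,\quad c=\frac\ell\alpha .
\]
In an auxiliary variable $x$, define
\[
p=(\alpha-x)(x-\beta),\qquad V=\frac{\xi_1^2}{\alpha-x}-\frac{\xi_2^2}{x-\beta}-1,\qquad Lg=-\Big(\frac pxg'\Big)'+Vg .
\]
Let $u$ be the monic Chebyshev polynomial of the second kind and degree $n$ on $I=(\beta,\alpha)$:
\begin{equation}\label{eq:u}
u(x)=(ab)^n\frac{w^{n+1}-w^{-n-1}}{w-w^{-1}},\qquad x=a^2+b^2+ab(w+w^{-1}).
\end{equation}
Its roots lie in $I$, and $\int_Iug\sqrt p=0$ for every polynomial $g$ of degree less than $n$. The polynomial part of $Lx^j$ is $-x^j$ plus terms of lower degree. Hence there is a unique polynomial $f$ such that
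\begin{equation}\label{eq:deff}
Lf+u=O(1/x)\qquad\text{as }x\to\infty .
\end{equation}
It is monic of degree $n$, and its coefficients are real polynomials in $\xi_1^2,\xi_2^2,\alpha,\beta$.

\begin{prop}\label{prop:det}
We have $\det\Ht_n=-|d|^2$, where $d=\big(\xi_1f(\alpha),\ \xi_2f(\beta),\ m\eps^2f'(0)\big)\in\Rm^3$.
\end{prop}

\begin{proof}
By continuity we may assume that the matrices inverted below are invertible, as they are for generic $\xi$. Let $A_k=k+\xi\cdot\sigma$ and $T=\eps B_m^*=\left(\begin{smallmatrix}0&a\\b&0\end{smallmatrix}\right)$. Let $\Delta_k$ be the determinant of the restriction of $\Ht_n$ to the replicas $k+1,\dots,n$, with $\Delta_n=1$ and $\Delta_k=0$ for $k>n$. Successive Schur complements give, for $1\le k\le n$,
\[
X_n=0,\qquad X_{k-1}=T(A_k-X_k)^{-1}T^*,\qquad \Delta_{k-1}=\Delta_k\det(A_k-X_k).
\]
On $2\times2$ matrices the adjugate is linear. The map $\mathcal TM=-T\adj(M)T^*$ has eigenvectors $\frac12(1+\sigma_3)$, $\frac12(1-\sigma_3)$, $\sigma_1$, $\sigma_2$, with eigenvalues $-a^2$, $-b^2$, $ab$, $-ab$. Since $\Delta_{k-1}X_{k-1}=\mathcal T(\Delta_kX_k-\Delta_kA_k)$, we find
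\begin{equation}\label{eq:X}
\Delta_kX_k=-\sum_{j\ge1}\Delta_{k+j}\mathcal T^jA_{k+j}.
\end{equation}
Moreover $\Delta_k\det X_k=a^2b^2\Delta_{k+1}$. Insert these formulas in $\det(A-X)=\det A-\tr(\adj(A)X)+\det X$. With $\gamma_k=(ab)^k\Delta_k$ and $w_0=-a/b$, the result is
\begin{equation}\label{eq:rec}
\begin{split}
ab(\gamma_{k-1}-\gamma_{k+1})={}&(k^2-|\xi|^2)\gamma_k\\
&+\sum_{j\ge1}\Big[k(k+j)(w_0^j+w_0^{-j})-2\xi_1^2-2(-1)^j\xi_2^2\Big]\gamma_{k+j},\qquad1\le k\le n .
\end{split}
\end{equation}

Consider $F=\gamma_0+\sum_{k\ge1}\gamma_k(w^k+w^{-k})$, which is a polynomial in $x$. With $s=ab(w-w^{-1})$ we have $s^2=-p$ and $w\partial_w=s\partial_x$, so that
\[
sLF=w\partial_w\Big(\frac sx\,w\partial_wF\Big)-\Big(\frac{\xi_1^2s}{x-\alpha}+\frac{\xi_2^2s}{x-\beta}+s\Big)F .
\]
At $w=\infty$,
\[
\frac sx=1+\sum_{j\ge1}\frac{w_0^j+w_0^{-j}}{w^j},\qquad \frac s{x-\alpha}=1+\sum_{j\ge1}\frac2{w^j},\qquad\frac s{x-\beta}=1+\sum_{j\ge1}\frac{2(-1)^j}{w^j}.
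\]
Thus \eqref{eq:rec} says that the coefficients of $w,\dots,w^n$ in $sLF$ vanish. The leading term is $-(abw)^{n+1}$. Hence $s(LF+u)=O(1)$, and $F=f$.

Since $\adj A_k=-A_{-k}$ and $\adj T=-T$, eliminating the negative replicas produces the same determinant $\Delta_0$, with $-\adj X_0$ in place of $X_0$. Therefore
\[
\det\Ht_n=\det\big[\Delta_0(\xi\cdot\sigma-X_0+\adj X_0)\big].
\]
By \eqref{eq:X}, the matrix in brackets equals
\[
\xi_1\Big(\gamma_0+2\sum_{j\ge1}\gamma_j\Big)\sigma_1+\xi_2\Big(\gamma_0+2\sum_{j\ge1}(-1)^j\gamma_j\Big)\sigma_2+\sum_{j\ge1}j\gamma_j(w_0^j-w_0^{-j})\,\sigma_3 .
\]
The points $w=1,-1,w_0$ correspond to $x=\alpha,\beta,0$, and $s=m\eps^2$ at $w_0$. The three coefficients are thus the components of $d$.
\end{proof}

There is no crossing for $n=1$, since then $f'=1$. At a crossing, $Lf$ has no poles, so \eqref{eq:deff} becomes an exact equation:
\begin{equation}\label{eq:ode}
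-(ph)'+Vf=-u,\qquad f'=xh,\qquad \xi_1f(\alpha)=\xi_2f(\beta)=0,
\end{equation}
where $h$ is a polynomial of degree $n-2$. In particular,
\begin{equation}\label{eq:orth}
\int_I(Lf)\,g\sqrt p=0\qquad\text{for all polynomials $g$ of degree less than $n$.}
\end{equation}

\begin{lemma}\label{lem:alpha}
At a crossing, $f(\alpha)=0$ implies $\xi_1^2>c$.
\end{lemma}

\begin{proof}
On $(\alpha,\infty)$ we have $p<0$, $V<0$ and $Lf=-u<0$, so $f$ has no negative local minimum there. Since $f(\alpha)=0$ and $f(+\infty)=+\infty$, it follows that $f\ge0$ on that interval and $f'(\alpha)\ge0$. At $x=\alpha$, \eqref{eq:ode} reads $(\xi_1^2-c)f'(\alpha)=u(\alpha)>0$.
\end{proof}

\subsection{Confinement to the major axis}
The next result replaces the Jacobi matrix argument of the circular case.

\begin{thm}\label{thm:axis}
At every crossing, $f(\beta)\ne0$. In particular $\xi_2=0$.
\end{thm}

\begin{proof}
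Assume \eqref{eq:ode} and $f(\beta)=0$. The function $pV$ is a monic quadratic, equal to $-\xi_2^2\ell$ at $\beta$ and to $\xi_1^2\ell$ at $\alpha$. Thus
\[
pV=(x-x_-)(x-x_+),\qquad x_-\le\beta\le x_+\le\alpha,\qquad x_-x_+=\alpha\beta-\beta\xi_1^2-\alpha\xi_2^2 .
\]
When $x_-x_+\le\beta^2$, a polynomial multiplier gives a contradiction (Step 1). Otherwise we use a multiplier $g$ with a pole at $x=0$. We estimate $f$ at that pole (Step 2), and show that $\int_I(Lf)g\sqrt p$ is both negative (Step 3) and positive (Step 4). All boundary terms in the integrations by parts on $I$ vanish, because $f(\beta)=0$ and the weights vanish at $\alpha$.

\medskip
\noindent{\bf Step 1:} The case $x_-x_+\le\beta^2$.

Let $\chi=\sqrt{(\alpha-x)/(x-\beta)}$, so that $\chi'=-\delta\chi/p$. Integration by parts gives
\begin{equation}\label{eq:ibp}
\int_I(ph)'\chi ph=\frac\delta2\int_I\chi ph^2,
\end{equation}
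as well as
\[
-\int_I(ph)'\chi f=\int_I\chi(xph^2-\delta hf),\qquad -\int_IVf\,\chi ph=\frac12\int_I\chi\Big[\Big(\frac{pV}x\Big)'-\frac{\delta V}x\Big]f^2 .
\]
Take $g=f/(x-\beta)-2x_+\delta^{-1}(\alpha-x)h$ in \eqref{eq:orth}, so that $g\sqrt p=\chi(f-2x_+\delta^{-1}ph)$. Adding the vanishing integral of $-\frac\delta2(\chi f^2/x)'$, we obtain
\[
0=\int_I\chi\Big\{(x+x_+)ph^2-2\delta hf+\Big[\frac{\delta^2}{2xp}+\frac\delta{2x^2}+\frac{x_+}\delta\Big(\frac{pV}x\Big)'+\frac{x-x_+}xV\Big]f^2\Big\}.
\]
Here $(pV/x)'=1-x_-x_+/x^2\ge0$. Completing the square in $h$ yields
\[
0\ge\int_I\frac{\chi f^2}{xp}\,E,\qquad E=\frac{\delta p}{2x}+(x-x_+)pV-\frac{\delta^2(x-x_+)}{2(x+x_+)} .
\]
The first term of $E$ is positive and the second is nonnegative, so $E>0$ for $x\le x_+$. For $x_+<x\le\frac12(x_++\alpha)$ we have $p\ge\delta\min(x-\beta,\alpha-x)\ge\delta(x-x_+)$, and the first term dominates the third. For $\frac12(x_++\alpha)<x<\alpha$ we have $x_+<\alpha$, hence $\xi_1\ne0$ and $f(\alpha)=0$. Lemma \ref{lem:alpha} then gives $pV\ge\frac14\xi_1^2\ell>\delta^2/\alpha>\delta^2/(2x)$, and the second term dominates the third. Thus $E>0$ on $I$, a contradiction.

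From now on $x_-x_+>\beta^2$. This implies $x_->0$ and $\xi_1^2<\ell$.

\medskip
\noindent{\bf Step 2:} An estimate at $x=0$. We claim that
\begin{equation}\label{eq:ratio}
(-1)^nf(0)<0,\qquad \frac{f''(0)}{f(0)}\le-\frac{2\ell}{\alpha\beta^2}.
\end{equation}
For $z=\beta-x\in[0,\beta]$, define the polynomials in $z$
\[
\phi=(-1)^{n+1}f,\qquad Q=(-1)^nz(z+\ell)h,\qquad v=(-1)^nu .
\]
All coefficients of $v$ are positive. In this step primes denote $z$-derivatives and $\theta=z\partial_z$. With $z_1=\beta-x_-\in[0,\beta)$ and $z_2=x_+-\beta\ge0$, equation \eqref{eq:ode} becomes
\begin{equation}\label{eq:sys}
\theta\phi=SQ,\qquad\theta Q=zv-R\phi,
\end{equation}
where
\[
S=\frac{\beta-z}{z+\ell},\qquad R=\xi_2^2-z+\frac{\xi_1^2z}{z+\ell}=\frac{(z_1-z)(z+z_2)}{z+\ell}.
\]
Both $S$ and $R$ are decreasing. We have $\phi(0)=Q(0)=0$ and $(1+R(0)S(0))Q'(0)=v(0)$, so $Q'(0)$ and $\phi'(0)$ are positive. We show that $U=\theta Q-Q=z^2(Q/z)'$ is nonnegative on $[0,\beta]$.

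Suppose first that $z_1>0$. On $(0,z_1)$ we have $R>0$, and we use an energy of Sonin type. Put $\varrho=-\theta R/R$. From \eqref{eq:sys}, $\theta U/R=z^2v'/R+\varrho\phi+\phi-SQ$, and hence
\begin{equation}\label{eq:U}
\theta\Big(\frac{\theta U}R\Big)+SU=\Sigma:=\theta\Big(\frac{z^2v'}R\Big)+\phi\,\theta\varrho+\varrho SQ-Q\,\theta S .
\end{equation}
Near $0$, $\Sigma$ is asymptotic to a positive multiple of $z^2$. Since $U=O(z^2)$, \eqref{eq:U} shows that the same is true of $U$. Assume that $U$ has a first zero $z_*\in(0,z_1)$. On $(0,z_*)$, the functions $Q/z$, $Q$ and $\phi$ are then positive and increasing.

We check that $\Sigma$ is increasing on $(0,z_*)$. The functions $F$ with $F,\theta F,\theta^2F\ge0$ on $(0,z_1)$ form a class closed under products. It contains $z^2v'$. It contains $-\theta R$, because $\xi_1^2<\ell$ and
\[
-\theta R=z-\frac{\xi_1^2\ell z}{(z+\ell)^2},\quad-\theta^2R=z-\frac{\xi_1^2\ell z(\ell-z)}{(z+\ell)^3},\quad-\theta^3R=z-\frac{\xi_1^2\ell z(\ell^2-4\ell z+z^2)}{(z+\ell)^4}.
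\]
It therefore also contains $1/R$, $z^2v'/R$ and $\varrho$. So the first two terms of $\Sigma$ are nondecreasing. So are the last two, since
\[
\varrho SQ=\Big(1-\frac{\xi_1^2\ell}{(z+\ell)^2}\Big)\frac z{z+z_2}\,\frac{\beta-z}{z_1-z}\,Q,\qquad -Q\,\theta S=\alpha\Big(\frac z{z+\ell}\Big)^2\frac Qz .
\]
Now $\mathcal E=(\theta U)^2/(2R)+\frac12SU^2-\Sigma U$ satisfies
\[
\theta\mathcal E=\frac{\theta R}{2R^2}(\theta U)^2+\frac{\theta S}2U^2-U\,\theta\Sigma<0\qquad\text{on }(0,z_*).
\]
This contradicts $\mathcal E(0)=0\le\mathcal E(z_*)$. Hence $U\ge0$ on $[0,z_1]$.

On $(z_1,\beta)$, whether or not $z_1=0$, the function $-R/z=1-\xi_1^2/(z+\ell)-\xi_2^2/z$ is positive and nondecreasing. By \eqref{eq:sys}, $Q$ and $\phi$ remain positive and increasing. So $Q'=v-R\phi/z$ is nondecreasing and $U'=zQ''\ge0$.

Thus $Q/z$ is positive and nondecreasing on $(0,\beta]$, and
\[
0<\phi(\beta)=\int_0^\beta S\,\frac Qz\,dz\le\frac{Q(\beta)}\beta\,\frac{\beta^2}{2\ell}.
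\]
As $Q(\beta)/\beta=(-1)^n\alpha\,h|_{x=0}$, this proves \eqref{eq:ratio}.

\medskip
\noindent{\bf Step 3:} The contribution of the pole. Let
\[
\kappa=\frac3\beta-\frac2\alpha,\qquad r=\frac\kappa x-\frac1{x^2},\qquad g=-(\alpha-x)\Big[rf'+\Big(\frac{r'}2+\frac{rp'}{4p}\Big)f\Big],\qquad J=\int_I(Lf)\,g\sqrt p .
\]
The rational function $g$ is $O(x^{n-1})$ at infinity and has no finite pole other than $0$. Its polynomial part does not contribute to $J$, so
\[
J=-\Res_{x=0}(gq),\qquad q(x)=\int_I\frac{u(y)\sqrt{p(y)}}{y-x}\,dy .
\]
By the classical formula for this Cauchy transform, $q$ is a negative multiple of $w^{-n-1}$ for $x<\beta$, where $w<-1$ is given by \eqref{eq:u}. Thus $(-1)^nq>0$ and $q'/q=(n+1)/\sqrt{-p}$ there. Moving the derivative off $r'$ inside the residue, we get
\[
J=\tfrac12\Res_{x=0}(r\Phi)=\tfrac12\big(\kappa\Phi(0)-\Phi'(0)\big),
\]
where
\[
\Phi=(\alpha-x)\,q\,(f'-\Lambda f),\qquad\Lambda=\frac{n+1}{\sqrt{-p}}+\frac1{2(\beta-x)}-\frac1{2(\alpha-x)} .
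\]
With $\nu=(n+1)/\sqrt{\alpha\beta}$, we have
\[
\Lambda(0)=\nu+\tfrac12(\beta^{-1}-\alpha^{-1}),\qquad \Lambda'(0)=\tfrac\nu2(\beta^{-1}+\alpha^{-1})+\tfrac12(\beta^{-2}-\alpha^{-2}).
\]
Since $f'(0)=0$,
\[
J=-\frac\alpha2q(0)f(0)\Big[\Lambda(0)\Big(\kappa+\frac1\alpha-\nu\Big)-\Lambda'(0)+\frac{f''(0)}{f(0)}\Big].
\]
By \eqref{eq:ratio}, the prefactor is positive and the bracket is at most
\[
-\Big(\nu-\frac1\beta\Big)^2-\frac1\alpha\Big(\nu-\frac1\alpha\Big)<0 .
\]
Hence $J<0$.

\medskip
\noindent{\bf Step 4:} Positivity of $J$.

On $I$ we have $\omega:=r\sqrt p>0$ and $g\sqrt p=-(\alpha-x)(\omega f'+\frac12\omega'f)$. The potential term contributes
\[
\int_IVf\,g\sqrt p=\frac12\int_I\big((\alpha-x)V\big)'\omega f^2=\frac12\int_I\Big(1+\frac{\xi_2^2\ell}{(x-\beta)^2}\Big)\omega f^2>0 .
\]
It remains to prove the Hardy-type inequality $-\int_I(ph)'g\sqrt p\ge0$. Introduce
\[
\zeta=\frac{\alpha(x-\beta)}{\ell x}\in(0,1),\quad\eta=1-\zeta,\quad Z=\frac\beta x=1-c\zeta,\quad t=\frac{c\eta}Z\in(0,1),\quad\chi_0=\sqrt{\eta/\zeta}.
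\]
For the rest of the proof, primes denote $\zeta$-derivatives. Note that $\chi_0'=-\chi_0/(2\zeta\eta)$, $\eta Z'=-tZ$ and $\eta t'=-t(1-t)$. Up to positive constant factors, $\frac px\partial_x$ is $Z\zeta\eta\,\partial_\zeta$, $(\alpha-x)\partial_x$ is $Z\eta\,\partial_\zeta$, and $\omega$ is $(2+\zeta)\sqrt{\zeta\eta}$. The integral in question is therefore a positive multiple of
\[
K=2\int_0^1(Z\zeta\eta f')'\,\chi_0Z\big[4\zeta\eta(2+\zeta)f'+Gf\big]d\zeta,\qquad G=2-\zeta-4\zeta^2 .
\]
Integration by parts gives
\[
K=\int_0^1\chi_0Z^2\Big\{12\zeta^3\eta f'^2+(G-2\zeta\eta G'+2\zeta tG)ff'\Big\}d\zeta .
\]
The coefficient of $ff'$ equals $F-6\zeta^3(1+t)$, where
\[
F=F_0+tF_1,\qquad F_0=2+\zeta+10\zeta^2\eta,\qquad F_1=2\zeta\eta(2+\zeta).
\]
We integrate the term $Fff'$ by parts and complete the square in the others. This gives
\[
K\ge\int_0^1\frac{\chi_0Z^2}{4\zeta\eta}\,Yf^2\,d\zeta,\qquad Y=(1+4\zeta t)F-2\zeta\eta F'-3\zeta^4(1+t)^2=Y_0+tY_1,
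\]
with
\begin{align*}
Y_0&=F_0-2\zeta\eta F_0'-3\zeta^4=\eta\,(2+\zeta-27\zeta^2+63\zeta^3),\\
Y_1&=F_1-2\zeta\eta F_1'+4\zeta F_0+2\zeta(1+t)F_1-3\zeta^4(2+t).
\end{align*}
Since $63\zeta^3-27\zeta^2\ge-36/49$, we have $Y_0\ge0$. Since $F_1\ge4\zeta\eta$, $F_1'\le4$ and $F_0\ge2+\zeta$, we have $Y_1\ge4\zeta+8\zeta^2-9\zeta^4\ge0$. Thus $K\ge0$ and $J>0$, which contradicts Step 3.
\end{proof}

\subsection{A uniform range of gapped amplitudes}

\begin{thm}\label{thm:sqrt2}
There is no crossing with $\eps\le\sqrt2$.
\end{thm}

\begin{proof}
Assume \eqref{eq:ode} with $\alpha\le2$. Then $n\ge2$, and $\xi_2=0$ by Theorem \ref{thm:axis}. Write $\xi_1^2=c\rho$ with $\rho\ge0$.

\medskip
\noindent{\bf The case $\rho\ge4$.} Let $y=\alpha-x$ and $f=yk$, where $k$ is a polynomial. As $\xi_1^2\ge2\ell$, the function $\widetilde V=yV=\xi_1^2-y$ lies between $\xi_1^2/2$ and $\xi_1^2$ on $I$. Take $g=k-yh/\xi_1^2$ in \eqref{eq:orth}. Using \eqref{eq:ibp}, which does not require $f(\beta)=0$, and $k\sqrt p=f/\chi$, we obtain
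\[
0=\int_I\sqrt p\,\Big\{\Big(x(x-\beta)+\frac{\delta y}{2\xi_1^2}\Big)h^2+\delta(1-t)hk+\widetilde Vk^2\Big\},\qquad t=\frac{y\widetilde V}{\delta\xi_1^2}\in(0,2).
\]
The discriminant of this quadratic form in $(h,k)$ is $\delta^2(1-4t+t^2)-4\widetilde Vx(x-\beta)$. If $y\ge\delta$, it is negative because $\frac12\le t<2$. If $y<\delta$, it is negative because $4\widetilde Vx(x-\beta)\ge\xi_1^2\alpha\delta\ge8\delta^2$. The form is positive definite on $I$, a contradiction.

\medskip
\noindent{\bf The case $\rho<4$.} Let $f_j,h_j,u_j$ be the Taylor coefficients at $x=\alpha$, with $h_{-1}=0$. Then $jf_j=\alpha h_{j-1}+h_{j-2}$, and \eqref{eq:ode} gives
\begin{equation}\label{eq:taylor}
\frac{h_{j-2}}j=\Big(j+1-\frac{c\rho}{j+1}-\frac\alpha j\Big)h_{j-1}+\ell\Big(j+1-\frac\rho{j+1}\Big)h_j+u_j,\qquad j\ge1 .
\end{equation}
The coefficients $u_j=\binom{n+j+1}{2j+1}(\ell/4)^{n-j}$ satisfy $u_0\le\frac3{16}\ell u_1$ and $u_1\le\ell u_2$, and also $u_2\le\frac32\ell u_3$ if $n\ge3$. For $j\ge2$ both parentheses in \eqref{eq:taylor} are positive. By downward induction all $h_j$ are nonnegative, and $h_0\ge2u_2$. If $\rho=0$, the right side of \eqref{eq:taylor} is positive for $j=1$, which is impossible.

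So $\rho>0$ and $f(\alpha)=0$. At $x=\alpha$, \eqref{eq:ode} reads $\ell(\rho-1)h_0=u_0$, whence $1<\rho\le1+\frac3{32}\ell\le\frac{19}{16}$. Equation \eqref{eq:taylor} with $j=1$ becomes
\[
\Big(\alpha-2+\frac c2\Big)h_0=\ell\Big(2-\frac\rho2\Big)h_1+u_1-\frac{u_0}{2\alpha}\ge\frac{45}{32}\ell h_1+\frac{29}{32}u_1 .
\]
In particular $\alpha>\frac32$. Since $\alpha-2+\frac c2\le\frac{c\alpha}4=\frac\ell4$, we get
\begin{equation}\label{eq:h0}
h_0\ge\frac{45}8h_1+\frac{29}{8\ell}u_1 .
\end{equation}
For $n=2$ this is false, as $h_0=2$ and $u_1=\ell$. For $n\ge3$, \eqref{eq:taylor} with $j=3$ gives $h_1\ge7h_2+3u_3$. With $j=2$ it then gives
\[
\frac{h_0}2\le\Big(3-\frac c3-\frac\alpha2\Big)h_1+\ell\Big(3h_2+\frac32u_3\Big)\le\Big(3-\frac c3-\frac{(1-c)\alpha}2\Big)h_1\le\frac83h_1 .
\]
This contradicts \eqref{eq:h0}, since $\frac{16}3<\frac{45}8$.
\end{proof}

\section{Phase diagram}\label{sec:top}

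We now count the crossings and compute the invariants, first in the bulk and then along an interface.

\subsection{Bulk invariants}
For large $|\xi|$, the projection $\Pi$ is a smooth function of $1/|\xi|$, $\xi/|\xi|$ and the parameters. Its limit $\frac12(1-\xi\cdot\sigma/|\xi|)$ depends only on the direction of $\xi$, and the form $\tr\Pi\,d\Pi\wedge d\Pi$ is closed. So the integral \eqref{eq:W} converges, and by Stokes' theorem it is constant along paths of gapped models. By (S3) and (S4),
\begin{equation}\label{eq:symW}
W_n(\eps,m)=-W_n(\eps,-m)=W_n(m\eps,1/m),\qquad W_n^d=-2W_n(\eps,m)\qquad(m>0).
\end{equation}
We start from the circular case, which is due to Frazier and Bal \cite{FB}. We recall the argument, in the form given in \cite{Li}, to fix the signs.

\begin{prop}[\cite{FB}]\label{prop:circ}
For $m=1$ and $\eps>0$, the model is gapped if and only if $\eps^2\ne k(k+1)$ for $1\le k\le n-1$. In that case
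\[
W_n(\eps,1)=n(n+1)-\frac12-\sum_{\substack{1\le k\le n-1\\k(k+1)<\eps^2}}(2k+1).
\]
\end{prop}

\begin{proof}
Let $\mathcal J$ act as $k-\frac12\sigma_3$ in replica $k$. Rotating $\xi$ by an angle $\vartheta$ conjugates $\Ht_n$ by $e^{i\vartheta\mathcal J}$. For $\xi=(r,0)$ with $r>0$, $\Ht_n$ is a Jacobi matrix of even size. Its spectrum is simple and symmetric, so it does not contain $0$. In polar coordinates, $\tr\Pi[\partial_r\Pi,\partial_\vartheta\Pi]=i\partial_r\tr(\mathcal J\Pi)$, and $\tr(\mathcal J\Pi)\to0$ at infinity. Hence $W_n=-\tr(\mathcal J\Pi(0))$.

At $\xi=0$ the matrix splits into the scalars $\pm n$, on which $\mathcal J=\pm(n+\frac12)$, and the blocks $\left(\begin{smallmatrix}k&\eps\\\eps&k+1\end{smallmatrix}\right)$ for $-n\le k<n$, on which $\mathcal J=k+\frac12$. The scalars contribute $n+\frac12$ to $W_n$. For $k\ge0$, the blocks $k$ and $-k-1$ together contribute $2k+1$ if $\eps^2<k(k+1)$, and $0$ if $\eps^2>k(k+1)$.
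\end{proof}

We say that a crossing is \emph{conical} if the kernel is two-dimensional and the two small eigenvalues $\pm E$ are comparable in modulus to the distance from the crossing in $(\xi,\eps)$-space. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\ge1$ and $0<m<1$. There are exactly $n^2-1$ crossings $(\xi^{(j)},\eps_j)$. Each is conical and satisfies $\xi^{(j)}_2=0$ and $\eps_j>\sqrt2$. Exactly $n-1$ of them have $\xi=0$, and the others form $\binom n2$ pairs $(\pm\xi_1,0,\eps)$. For every $\eps>0$ different from the $\eps_j$, the model is gapped and
\begin{equation}\label{eq:main}
W_n^d=1-2n(n+1)+2\,\#\{j:\eps_j<\eps\}.
\end{equation}
\end{thm}

\begin{proof}
For $n=1$ there is no crossing for any $m\in(0,1]$, and \eqref{eq:main} follows from Proposition \ref{prop:circ}. Let $n\ge2$. By Theorems \ref{thm:axis} and \ref{thm:sqrt2}, all crossings have $\xi_2=0$ and $\eps>\sqrt2$. We bound their number, then the charge of each, and finally compute the total charge.

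\medskip
\noindent{\bf Step 1:} Counting with multiplicities.

Let $\xi_2=0$, $\hat f(y)=\alpha^{-n}f(\alpha y)$ and $\hat u(y)=\alpha^{-n}u(\alpha y)$. The polynomial $\hat u$ does not depend on $\eps$, extends continuously to $m=1$, and has its roots in $[m^2,1]$. Let $\mathcal P_n$ be the space of complex polynomials $g$ of degree at most $n$, and let $g_n$ be the coefficient of $y^n$. For $\lambda\in\Cm^3$, define $M(\lambda):\mathcal P_n\to\mathcal P_{n-1}$ by letting $M(\lambda)g$ be the polynomial part of
\[
\lambda_0\Big(\frac{(y-1)(y-m^2)}y\,g'\Big)'-\lambda_1\frac g{y-1}-\lambda_2(g-g_n\hat u).
\]
On $\mathcal P_{n-1}$ this map is triangular with diagonal $-\lambda_2$. By \eqref{eq:deff}, $\hat f$ spans the kernel of $M(1,\xi_1^2,\alpha)$. For $0<m\le1$ and $(\lambda_1,\lambda_2)\ne0$, we have
\begin{equation}\label{eq:infty}
M(0,\lambda_1,\lambda_2)g=0,\quad\lambda_1g(1)=0,\quad g'(0)=0\qquad\Longrightarrow\qquad g=0 .
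\end{equation}
Indeed, the hypotheses give $(\lambda_1+\lambda_2(y-1))g=\lambda_2g_n(y-1)\hat u$. If $g\ne0$, then $g$ has degree $n$ and all its roots lie in $[m^2,1]$, so $g'(0)\ne0$.

When $\xi=0$, solving the triangular system shows that $\hat f'(0)$ is a polynomial of degree at most $n-1$ in $1/\alpha$, with constant term $\hat u'(0)\ne0$. So the number $N_0$ of crossings with $\xi=0$ is at most $n-1$.

Crossings with $\xi_1>0$ correspond to common zeros of $\hat f(1)$ and $\hat f'(0)$, viewed as holomorphic functions of $(\lambda_1,\lambda_2)=(\xi_1^2,\alpha)$ for $\lambda_2\neq0$. Let $\mu$ denote the intersection multiplicity at such a zero. Let $\mathcal I\subset\Cm[\lambda_1,\lambda_2]$ be the ideal of maximal minors of
\[
\mathcal P_n\ni g\mapsto\big(M(1,\lambda_1,\lambda_2)g,\ g(1),\ g'(0)\big).
\]
Such an ideal is unchanged by invertible row and column operations. Eliminating the triangular block shows that $\mathcal I$ is locally generated by $\hat f(1)$ and $\hat f'(0)$ where $\lambda_2\ne0$. Eliminating the last two rows instead shows that $\mathcal I$ is generated by the maximal minors of the $n\times(n-1)$ matrix obtained by restricting $M(1,\lambda_1,\lambda_2)$ to $\{g(1)=g'(0)=0\}$.

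By \eqref{eq:infty}, the restricted pencil $M(0,\lambda_1,\lambda_2)$ is injective for all $(\lambda_1,\lambda_2)\ne0$. By Kronecker's theorem \cite[Ch.~XII]{Gant}, an $n\times(n-1)$ pencil with this property is equivalent, under constant changes of bases, to the bidiagonal pencil with $\lambda_1$ on the diagonal and $\lambda_2$ below it. Its maximal minors therefore span all forms of degree $n-1$. Thus $\Cm[\lambda_1,\lambda_2]/\mathcal I$ is spanned by the monomials of degree at most $n-2$. It follows that there are finitely many crossings and that
\begin{equation}\label{eq:count}
\sum_{\text{crossings with }\xi_1>0}\mu\le\binom n2 .
\end{equation}

We also note that $\alpha$ is bounded over all crossings with polarization in $[m,1)$. Otherwise, take a sequence of them with $\alpha\to\infty$, normalize $\hat f$ and $(1,\xi_1^2,\alpha)$ to unit vectors, and extract a convergent subsequence. The limit contradicts \eqref{eq:infty}.

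\medskip
\noindent{\bf Step 2:} The charge of a crossing.

Define the charge $e\in\mathbb Z$ as the integral of $-\frac1{2\pi i}\tr\Pi\,d\Pi\wedge d\Pi$ over a small sphere around the crossing in $(\xi,\eps)$-space. Let $o\ge1$ be the order of vanishing there of $(d_1,d_3)$, restricted to the plane $\xi_2=0$. If $\xi=0$, then $f(\alpha)\ne0$ by Lemma \ref{lem:alpha}, so $o=1$. If $\xi_1\ne0$, both local generators of $\mathcal I$ vanish to order at least $o$, so
\begin{equation}\label{eq:mu}
\mu\ge\tfrac12o(o+1).
\end{equation}
We claim that $|e|\le o$.

Since $B_m$ is invertible, an element of the kernel is determined by $\psi_n$. The kernel has even dimension by (S1), so it has dimension two. By (S2) it has a real basis. Project this basis on the spectral subspace of the two small eigenvalues at nearby parameters, and orthonormalize. In the resulting analytic frame, $\Ht_n$ acts as $\sum_ib_i\sigma_i$, the trace being zero by (S1). By (S2), $b_1$ and $b_3$ are even in $\xi_2$ and $b_2$ is odd. The rest of the negative spectral subspace extends across the crossing, so $|e|$ is the absolute value of the local degree of $\mathbf b=(b_1,b_2,b_3)$.

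By Proposition \ref{prop:det}, $|\mathbf b|^2$ is $|d|^2$ times a positive analytic function. On the line through the crossing parallel to the $\xi_2$ axis, $b_1$ and $b_3$ are $O(\xi_2^2)$, while $|d|\ge|\xi_2f(\beta)|$. Since $f(\beta)\ne0$ by Theorem \ref{thm:axis}, $b_2/\xi_2$ does not vanish near the crossing. The degree of $\mathbf b$ is therefore, up to sign, the winding number of $(b_1,b_3)$ along a small circle in the plane $\xi_2=0$.

In that plane, one of $b_1,b_3$ vanishes to order exactly $o$. Its restriction to the circle of radius $r$, divided by $r^o$, converges as $r\to0$ to a nonzero trigonometric polynomial of degree at most $o$, uniformly in a complex strip. By Hurwitz's theorem it has at most $2o$ zeros on small circles. The winding number is then at most $o$ in absolute value, which proves the claim.

\medskip
\noindent{\bf Step 3:} The total charge.

For $\eps=1$, and for all large $\eps$, the model stays gapped as the polarization moves from $m$ to $1$. This follows from Theorem \ref{thm:sqrt2}, the end of Step 1, and Proposition \ref{prop:circ}. Hence $W_n(1,m)=n(n+1)-\frac12$, and $W_n(\eps,m)=n+\frac12$ for large $\eps$. By Stokes' theorem, at every gapped amplitude,
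\begin{equation}\label{eq:stokes}
W_n(\eps,m)=n(n+1)-\frac12-\sum_{\eps_j<\eps}e_j .
\end{equation}
The charges thus add up to $n^2-1$. Since $f$ is even in $\xi_1$, Steps 1 and 2 give
\[
n^2-1=\sum_je_j\le\sum_jo_j\le N_0+2\sum_{\xi_1>0}\mu\le(n-1)+2\binom n2=n^2-1 .
\]
All these inequalities are equalities. So $N_0=n-1$ and $e_j=o_j$ for all $j$. When $\xi_1\ne0$ we have $o=\mu$, which by \eqref{eq:mu} forces $o=\mu=1$. Every charge is therefore $1$, there are $n^2-1$ crossings, and \eqref{eq:main} follows from \eqref{eq:stokes}.

Finally, the Jacobian of $d$ is invertible at each crossing. For $\xi_1\ne0$, this follows from $\mu=1$ and $f(\beta)\ne0$. For $\xi=0$, it follows from $f(\alpha)f(\beta)\ne0$ and the fact that $n-1$ distinct roots of a polynomial of degree at most $n-1$ are simple. Hence all crossings are conical.
\end{proof}

\begin{corollary}\label{cor:uniform}
For all $n\ge1$, $m>0$ and $0<\eps\max(1,m)<\sqrt2$, the model is gapped and $W_n^d=1-2n(n+1)$. For each $n\ge2$, the constant $\sqrt2$ cannot be increased.
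\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:main}, Proposition \ref{prop:circ} and (S4). For $m=1$ and $n\ge2$, the gap closes at $\eps=\sqrt2$.
\end{proof}

Linear polarization has to be excluded: letting $m\to0$ in Proposition \ref{prop:det} shows that $\Ht_n(0;\eps,0)$ is singular for every $\eps$.

For $n=1$ we obtain $W_1^d=-3$ at all amplitudes and all $m>0$. For $n=2$ and $0<m<1$, inserting $f=x^2+f(0)$ in \eqref{eq:ode} gives the three crossings
\[
\eps^2=\frac{32(3+m^2)}{(7+m^2)(5+3m^2)},\quad\xi_1=\pm\sqrt{4-(1+m^2)\eps^2},\qquad\text{and}\qquad\eps^2=\frac4{1+m^2},\quad\xi_1=0 .
\]
The invariant $W_2^d$ takes the successive values $-11$, $-7$, $-5$. The middle phase disappears as $m\to1$, where the three crossings merge at $\eps=\sqrt2$.

\subsection{Interface conductivity}
We return to spatial coordinates $(x,y)\in\Rm^2$. Let $H$ be the operator \eqref{eq:Hn} with $\xi$ replaced by $D$ and with smooth real coefficients $\eps(y)$ and $m(y)$, equal to constants $\eps_\pm>0$ and $m_\pm\ne0$ for $\pm y\ge y_0$. Assume that both bulk models are gapped. Their eigenvalues tend to infinity in modulus with $|\xi|$, so both spectra avoid some interval $[-E_0,E_0]$. Let $P=P(x)$ and $\varphi$ be smooth functions increasing from $0$ to $1$, with $P'$ compactly supported and $\varphi'$ supported in $(-E_0,E_0)$. The interface conductivity is
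\[
\sigma_I=\Tr\,i[H,P]\varphi'(H).
\]
Let $N_n(\eps,m)\in\{0,\dots,n^2-1\}$ be the number of crossings with amplitude less than $\eps$. When $|m|=1$, the crossing at amplitude $\sqrt{k(k+1)}$ is counted $2k+1$ times.

\begin{thm}
Under these assumptions,
\[
2\pi\sigma_I=\sum_\pm\pm\sgn(m_\pm)\Big(n(n+1)-\frac12-N_n(\eps_\pm,m_\pm)\Big).
\]
In particular, if $m_-<0<m_+$, then $2n+1\le2\pi\sigma_I\le2n(n+1)-1$. The upper bound is attained whenever $\eps_\pm\max(1,|m_\pm|)<\sqrt2$.
\end{thm}

\begin{proof}
The bulk-interface correspondence of \cite{Bal} and \cite[Section 2]{QB} applies to operators with an elliptic Hermitian symbol in $S^1$ that coincides, for $\pm y\ge y_0$, with constant-coefficient symbols having no spectrum in $[-E_0,E_0]$. It states that $i[H,P]\varphi'(H)$ is trace-class and that $2\pi\sigma_I$ is the integral in \eqref{eq:W} for the upper bulk minus that for the lower bulk. Our symbol is $\xi\cdot\sigma$ in each replica plus a smooth Hermitian matrix that is constant for $\pm y\geq y_0$, so these hypotheses hold. Thus $2\pi\sigma_I=W_n(\eps_+,m_+)-W_n(\eps_-,m_-)$, and we conclude by Theorem \ref{thm:main}, Proposition \ref{prop:circ} and \eqref{eq:symW}.
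\end{proof}

\section{Conclusions}

The sequence of invariants $1-2n(n+1)$ was obtained in \cite{BM} by a separate perturbation argument for each $n$. Corollary \ref{cor:uniform} shows that a single drive realizes the whole sequence, however flat its polarization ellipse, provided the semi-major axis is below $\sqrt2$.

At larger amplitudes, ellipticity replaces the $n-1$ degenerate transitions of the circular model by $n^2-1$ conical crossings on the major axis. No crossings of opposite charge appear. A stronger drive can therefore only reduce the net current between regions of opposite helicity, and never below $2n+1$ units.

These results concern the truncated models, and the critical amplitudes are determined in general only implicitly, as zeros of the polynomial map $d$. We have not addressed the time scales on which each conductivity governs transport for the time-dependent Hamiltonian \eqref{eq:Htau}, which are discussed heuristically in \cite{BM}.

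\end{document}
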